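\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\Rc{\check R}
\newcommand\one{\mathbf 1}
\newcommand\bg{\mathbf g}
\newcommand\bh{\mathbf h}
\newcommand\ve{\varepsilon}
\newcommand\cA{\mathcal A}
\newcommand\cS{\mathcal S}
\newcommand\cY{\mathcal Y}

\begin{document}

\title[Elliptic antisymmetrizers and the eight-vertex model]{Elliptic antisymmetrizers and the ground state\\ of the supersymmetric eight-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Zinn-Justin's conjecture on the inhomogeneous eight-vertex model at its combinatorial point: for an odd number $L$ of sites, the distinguished eigenvector of the transfer matrix can be normalized so that its entries are theta functions of degree $L-1$ in each inhomogeneity and have no common factor. We also express its norm as a determinant, for arbitrary inhomogeneities. The eigenvector is obtained by applying an antisymmetrizer built from the R-matrix to an $L$-dimensional space of vector-valued theta functions. The construction works for Belavin's R-matrices of every rank $n$. It gives theta-function solutions of the quantum Knizhnik--Zamolodchikov equation for every crossing parameter, and a factorized eigenvalue of the transfer matrix at crossing parameters of order $n+1$.
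\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The ground state at the combinatorial point is a theta function}
The transfer matrix $T(u;x)$ of the periodic eight-vertex model acts on $(\CC^2)^{\otimes L}$. It depends on a spectral parameter $u$, inhomogeneities $x=(x_1,\ldots,x_L)$, a modulus $\tau$, and a crossing parameter $\eta$. The value $\eta=\frac23$, which is $\pi/3$ in the usual normalization, is called the combinatorial or supersymmetric point.

At this point, and for odd $L$, Stroganov \cite{Str01} conjectured that the homogeneous transfer matrix has the eigenvalue $(a+b)^L$, where $a,b,c,d$ are the vertex weights. Hagendorf and Li\'enardy \cite{HL18} proved this. The eigenvector is a ground state of the XYZ chain. Razumov and Stroganov \cite{RS10} and Mangazeev and Bazhanov \cite{MB10} made many conjectures about it, relating its entries and norm to alternating sign matrices and to Painlev\'e VI; see also \cite{Ros15}.

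Zinn-Justin \cite{ZJ13} approached these through the inhomogeneous model. He conjectured that the inhomogeneous eigenvector is a theta function of a specific degree. His computation of the norm, and the computation of scalar products and entries by Brasseur and Hagendorf \cite{BH21}, take that conjecture as a hypothesis. Our first result proves it.

We write $e(x)=e^{2\pi ix}$, $\theta$ for the odd Jacobi theta function, $\ve_j$ for the $j$th unit vector in $\CC^L$, and $|x|=x_1+\cdots+x_L$. The remaining notation is in Section~\ref{se.prelim}.

\begin{theorem}[\S\ref{se.ZJ}]\label{thm.ZJ}
Let $\eta=\frac23$ and $L=2N+1$. There is a non-zero entire function $\Psi_L:\CC^L\to(\CC^2)^{\otimes L}$ with the following properties.
\begin{enumerate}
\item $T(u;x)\Psi_L(x)=\prod_{j=1}^L\theta(u-x_j+\frac13)\,\Psi_L(x)$, and $(\sigma^x)^{\otimes L}\Psi_L=(-1)^N\Psi_L$.
\item For every $j$,
\[
\Psi_L(x+\ve_j)=\Big(\prod_{i\ne j}\sigma^z_i\Big)\Psi_L(x),\qquad
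\Psi_L(x+2\tau\ve_j)=e\Big(\sum_{i\neq j}x_i-2Nx_j-2N\tau\Big)\Psi_L(x).
\]
\item The entries of $\Psi_L$ have no common factor: its zero set has codimension at least two.
\item For generic $x$, the generalized eigenspace for the eigenvalue in \textup{(1)} is spanned by $\Psi_L(x)$ and $(\sigma^z)^{\otimes L}\Psi_L(x)$.
\end{enumerate}
\end{theorem}

Parts (1)--(3) are the conjecture in \cite{ZJ13}, with the variables rescaled. Part (2) says that the entries have degree $L-1$ in each variable for the lattice $\ZZ+2\tau\ZZ$. The theorem holds for every $\tau$ in the upper half-plane.

The norm, or partition function, is $Z_L(x):=\langle\Psi_L(-x),\Psi_L(x)\rangle$, where $\langle\,,\rangle$ is the standard bilinear form. In \cite{ZJ13} it is evaluated, assuming the conjecture, when the inhomogeneities are $0,\pm x_1,\ldots,\pm x_N$. We evaluate it everywhere. Let $v_0,v_1$ be the standard basis of $\CC^2$, indexed modulo $2$, and put
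\begin{equation}\label{eq.fr}
f_r(z):=\sum_{\nu\in r+\frac{3L}{2}\ZZ}e\Big(\nu z+\frac{\nu^2\tau}{3L}\Big)v_{2\nu},
\qquad \Theta(z):=\theta(z-\tfrac13)\theta(z)\theta(z+\tfrac13).
\end{equation}
Let $D_L(x)$ be the determinant of the $2L\times2L$ matrix with rows $(f_r(x_1),\ldots,f_r(x_L))$, where $0<r<3L$ and $3\nmid r$.

\begin{theorem}[\S\ref{se.norm}]\label{thm.norm}
There is a constant $C_L\ne0$, depending only on $L$ and $\tau$, such that
\[
Z_L(x)\;=\;\frac{D_L(x)}{C_L\,\Theta(|x|)\prod_{i<j}\theta(x_i-x_j)^2}.
\]
\end{theorem}

\subsection{Belavin's R-matrices and the qKZ equation}
Baxter's R-matrix is the case $n=2$ of Belavin's elliptic R-matrices on $\CC^n\otimes\CC^n$, which are indexed by coprime integers $n>k\ge1$. The existence of $\Psi_L$ follows from two results about all of them. The condition that $L$ be odd becomes $n\mid L+k$.

\begin{theorem}[Theorem~\ref{thm.qkz}]
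If $n\mid L+k$, then for every $\eta$ the quantum Knizhnik--Zamolodchikov (qKZ) equation with step $(n+1)\eta$ has a non-zero solution in theta functions.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm.eigen}]
If $n\mid L+k$ and $\eta=\frac{nm}{n+1}$ with $m$ prime to $n+1$, then this solution is an eigenvector of $T(u;x)$ with eigenvalue $(-1)^{m+1}\prod_{j}\theta\big(u-x_j+\frac{m}{n+1}\big)$.
\end{theorem}

\subsubsection{Earlier work}
In the trigonometric limit, the corresponding vectors are the polynomial qKZ solutions of Di Francesco and Zinn-Justin \cite{DZ05} and of Razumov, Stroganov and Zinn-Justin \cite{RSZ07}. Finch, Weston and Zinn-Justin \cite{FWZ16} found theta-function solutions for an elliptic face model. Those constructions use a conserved weight, which the eight-vertex model lacks. For odd $L$ and generic inhomogeneities, Niccoli and Terras \cite{NT16} describe the eight-vertex spectrum and eigenvectors by separation of variables, but that description does not give the degree asserted in Theorem~\ref{thm.ZJ}. We know of no earlier proof of Theorem~\ref{thm.ZJ}(2)--(3), of Theorem~\ref{thm.norm}, or of the elliptic results for $n\ge3$.

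\subsection{Methods}
We use the method by which Chirvasitu, Kanda and Smith \cite[\S1.3, \S\S6--7]{CKS20} computed the Hilbert series of Feigin and Odesskii's elliptic algebras. It has three steps. The Yang--Baxter equation produces an elliptic version of the antisymmetrizer. This degenerates to the ordinary antisymmetrizer at $\eta=0$, so semicontinuity gives the dimension of its image for generic $\eta$. Exact statements at special parameters then come from comparing the zeros forced by the singular values of the R-matrix with the number of zeros a theta function can have.

The new point is the choice of what to antisymmetrize. When $n\mid L+k$ there is a space $U$ of $\CC^n$-valued theta functions that is compatible with the R-matrix and has dimension exactly $L$. The line $\bigwedge^LU$ deforms with $\eta$, and the deformed line is our solution. So the eight-vertex ground state is a deformed Slater determinant.

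\subsection{Contents of this paper}
Section~\ref{se.prelim} records the properties of the R-matrix that we need. Section~\ref{se.strings} contains the basic count of zeros. The qKZ solution is constructed in Section~\ref{se.qkz} and shown to be an eigenvector in Section~\ref{se.eigen}. Sections~\ref{se.ZJ} and~\ref{se.norm} specialize to $n=2$ and prove Theorems~\ref{thm.ZJ} and~\ref{thm.norm}.

\section{Preliminaries}\label{se.prelim}

\subsection{Notation}
Fix $\tau$ in the upper half-plane, and let $\Lambda=\ZZ+\ZZ\tau$ and $E=\CC/\Lambda$. (In \cite{CKS20} the roles of the letters $\tau$ and $\eta$ are reversed.) Let $\theta_1,\ldots,\theta_4$ be Jacobi's theta functions with argument $\pi x$ and nome $e^{\pi i\tau}$. The function $\theta:=\theta_1$ is odd, its zeros are simple and form the set $\Lambda$, and
\[
\theta(x+1)=-\theta(x),\qquad \theta(x+\tau)=-e(-x-\tfrac\tau2)\theta(x).
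\]

Fix coprime integers $n>k\ge1$. Let $V$ have basis $v_i$, $i\in\ZZ/n$, and define $gv_i=e(\frac{ki}n)v_i$ and $hv_i=v_{i+1}$. Then $g^n=h^n=1$, $gh=e(\frac kn)hg$, and $g,h$ act irreducibly. For $n=2$ we have $g=\sigma^z$ and $h=\sigma^x$.

Subscripts indicate tensor factors, and $P$ is the flip. We write $\bg=g^{\otimes L}$, $\bh=h^{\otimes L}$, and
\[
\Omega(w_1\otimes\cdots\otimes w_L)=w_2\otimes\cdots\otimes w_L\otimes w_1 .
\]
On $\CC^L$, $s_i$ swaps $x_i$ and $x_{i+1}$, and $\one=(1,\ldots,1)$. Finally,
\[
\gamma:=\eta/n,\qquad \kappa:=(n+1)\eta .
\]

\subsection{Theta functions in one variable}
The following fact is standard; see \cite[\S2.3]{CKS20}.

\begin{lemma}\label{lem.zeros}
Let $\omega>0$ and let $f\neq0$ be an entire function with $f(v+\omega)=\alpha f(v)$ and $f(v+\omega\tau)=\beta e(-cv)f(v)$ for constants $\alpha,\beta,c$. Then $f$ has $c\omega$ zeros modulo $\omega\Lambda$, counted with multiplicity, and their sum modulo $\omega\Lambda$ depends only on $\alpha,\beta,c$.
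\end{lemma}

We call $c\omega$ the \textsf{order} of $f$ for $\omega\Lambda$.

\subsection{The R-matrix}
Let $R_{n,k,t}(z)$ be the form of Belavin's R-matrix \cite{Bel80} defined in \cite[\S1.2]{CKS20}, and set
\[
\Rc(x):=\theta(\eta)\,e(\tfrac{nx}2)\,R_{n,k,-\gamma}(\tfrac xn),\qquad R(x):=P\Rc(x).
\]
We write $\Rc_i$ for $\Rc$ acting on factors $i$ and $i+1$. Only the following properties are used.

\begin{proposition}\label{prop.R}\leavevmode
\begin{itemize}
\item[(R1)] $\Rc_1(u)\Rc_2(u+v)\Rc_1(v)=\Rc_2(v)\Rc_1(u+v)\Rc_2(u)$.
\item[(R2)] $\Rc(0)=\theta(\eta)I$ and $\Rc(x)\Rc(-x)=\theta(\eta+x)\theta(\eta-x)I$.
\item[(R3)] $\Rc(x)$ commutes with $g\otimes g$ and $h\otimes h$, and
\[
\Rc(x+1)=-g_2^{-1}\Rc(x)g_1,\qquad \Rc(x+\tau)=-e(-x-\gamma-\tfrac\tau2)\,h_2^{-1}\Rc(x)h_1 .
\]
\item[(R4)] $\Rc(x)$ is entire in $(x,\eta)$, and equals $\theta(x)P$ when $\eta=0$.
\item[(R5)] If $\eta,2\eta,\ldots,n\eta\notin\Lambda$, then $\cA:=\bigcap_{i=1}^{n-1}\ker\Rc_i(\eta)\subseteq V^{\otimes n}$ is a line.
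\end{itemize}
\end{proposition}

\begin{proof}
(R1), (R3) and the value at $0$ are results of \cite[\S\S2.2, 2.4, 3]{CKS20}, rewritten in the variable $x$. By \cite[\S2.2]{CKS20}, $\Rc(x)\Rc(-x)$ is a scalar that vanishes at $x=\pm\eta$. By (R3) it has the same multipliers as $\theta(\eta+x)\theta(\eta-x)$, and the two agree at $0$. They are therefore equal when $2\eta\notin\Lambda$, and for all $\eta$ by continuity.

The defining formula for $R_{n,k,t}(z)$ shows that its poles in $t$ are simple and lie in $\frac1n\Lambda$, and that its polar part at $t=0$ is a scalar function times $P$. So $\Rc$ is entire, and equals $c(x)P$ at $\eta=0$. By (R3), $c$ is a multiple of $\theta$. The formula $\lim_{t\to0}R_{n,k,t}(mt)=I-mP$ of \cite[\S5.1]{CKS20} gives $c=\theta$.

By \cite[\S7.3]{CKS20}, if $jnt\notin\Lambda$ for $1\le j\le d$, then the common kernel of the operators $R_{n,k,t}(-t)_{i,i+1}$ on $V^{\otimes d}$ has dimension $\binom nd$. The case $d=n$ is (R5).
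\end{proof}

When $\eta\notin\Lambda$, the quasi-periodicity in (R3) and the value at $0$ determine $R$. Indeed, the difference of two such matrices, divided by $\theta(x)$, splits under conjugation by $g_1$ and $h_1$ into entire functions with constant multipliers, and these vanish because $\gamma\notin\frac1n\Lambda$. Hence for $n=2$ we obtain Baxter's matrix \cite{Bax82},
\begin{equation}\label{eq.baxter}
R(x)=\frac{\theta(\eta)}2\Big(w_1\,I+w_4\,\sigma^x\otimes\sigma^x+w_3\,\sigma^y\otimes\sigma^y+w_2\,\sigma^z\otimes\sigma^z\Big),
\qquad w_j=\frac{\theta_j(x+\frac\eta2)}{\theta_j(\frac\eta2)} .
\end{equation}
In this case $\Rc(x)$ is a symmetric matrix and $\Rc(-\eta)=\theta(\eta)(I-P)$. At $\eta=\frac23$ the weights satisfy $a+b=\theta(x+\frac13)$.

\subsection{The transfer matrix and the exchange relation}
With an auxiliary copy of $V$ labeled $0$, define
\[
M(u;x):=R_{0L}(u-x_L)\cdots R_{01}(u-x_1),\qquad T(u;x):=\operatorname{tr}_0M(u;x).
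\]
For fixed $x$, the operators $T(u;x)$ commute with each other and with $\bg$ and $\bh$. By (R1),
\begin{equation}\label{eq.RT}
\Rc_i(x_i-x_{i+1})M(u;x)=M(u;s_ix)\Rc_i(x_i-x_{i+1}),
\end{equation}
and likewise for $T$. Put $p(u;x):=\prod_j\theta(u-x_j+\gamma)$. By (R3), $T/p$ is elliptic in $u$, and adding $1$ or $\tau$ to $x_j$ replaces it by $g_j^{-1}(T/p)g_j$ or $h_j^{-1}(T/p)h_j$.

A meromorphic function $F:\CC^L\to V^{\otimes L}$ satisfies the \textsf{exchange relation} if
\begin{equation}\tag{E}\label{E}
\theta(\eta-x_i+x_{i+1})\,F(s_ix)=\Rc_i(x_i-x_{i+1})\,F(x)\qquad(1\le i<L).
\end{equation}
If $F$ satisfies \eqref{E}, so does $T(u;x)F(x)$. The next lemma is immediate from (R2) and \eqref{eq.RT}.

\begin{lemma}\label{lem.move}
Suppose $x'$ is obtained from $x$ by successive swaps of adjacent coordinates, and no swap involves two coordinates whose difference lies in $\pm\eta+\Lambda$. Then there is an invertible matrix $K$, holomorphic near $x$, such that $T(u;x')K=KT(u;x)$, and $F(x')=KF(x)$ for every solution $F$ of \eqref{E}.
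\end{lemma}

\section{Strings of inhomogeneities}\label{se.strings}

For $1\le a\le L$, let
\[
\Sigma_a:=\{x\in\CC^L\mid x_i-x_{i+1}=\eta\text{ for all }i<a\}.
\]
Thus $\Sigma_1=\CC^L$.

\subsection{Counting zeros}

\begin{definition}
An entire solution $F$ of \eqref{E} is \textsf{admissible} if its zero set is stable under translation by $\Lambda^L$ and, for each $d\in\ZZ^L$ with $|d|=0$, there are non-zero constants $\alpha_d,\beta_d$ such that
\[
F(x+nd)=\alpha_dF(x),\qquad F(x+n\tau d)=\beta_d\,e(-L\,d\cdot x)F(x).
\]
\end{definition}

\begin{proposition}\label{prop.count}
If $L\ge n$, an admissible function that vanishes on $\Sigma_n$ is zero.
\end{proposition}

\begin{proof}
Let $1\le a<n$ and assume that $F$ vanishes on $\Sigma_{a+1}$. It suffices to show that it vanishes on $\Sigma_a$.

Fix $j>a$. At a generic point of the hyperplane $x_a-x_j=\eta$ in $\Sigma_a$, Lemma~\ref{lem.move} lets us move $x_j$ to position $a+1$, and the resulting point lies in $\Sigma_{a+1}$. So $F$ vanishes on this hyperplane. By periodicity it vanishes at every point of $\Sigma_a$ with $x_a-x_j\in\eta+\Lambda$.

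Let $d$ have its first $a$ entries equal to $L-a$ and the others equal to $-a$. Take a generic $x\in\Sigma_a$. The line $x+vd$ lies in $\Sigma_a$, and along it each $x_a-x_j$, $j>a$, has derivative $L$. We have therefore found $(L-a)L^2n^2$ distinct zeros of $v\mapsto F(x+vd)$ modulo $n\Lambda$. A non-zero entry of this function would have order
\[
nL\,(d\cdot d)=(L-a)L^2na
\]
for $n\Lambda$. This is smaller, because $a<n$. Hence $F(x)=0$.
\end{proof}

\subsection{The quantum determinant}

\begin{lemma}\label{lem.qdet}
Assume $\eta,\ldots,n\eta\notin\Lambda$. Let $L>n$ and $x\in\Sigma_n$.
\begin{enumerate}
\item If $F$ is an entire solution of \eqref{E}, then $F(x)\in\cA\otimes V^{\otimes(L-n)}$.
\item There is a scalar function $q(u)$ with $q(x_n-\eta)=0$ such that $T(u;x)$ acts on $\cA\otimes V^{\otimes(L-n)}$ as $q(u)\otimes T(u;x_{n+1},\ldots,x_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
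(1) The left-hand side of \eqref{E} vanishes when $x_i-x_{i+1}=\eta$.

(2) By \eqref{eq.RT}, the product $R_{0n}(u-x_n)\cdots R_{01}(u-x_1)$ preserves $V\otimes\cA$. The line $\cA$ is stable under $g^{\otimes n}$ and $h^{\otimes n}$, so the induced operator on $V$ commutes with $g$ and $h$. It is therefore a scalar $q(u)$, which has the same multipliers as $\prod_{j\le n}\theta(u-x_j+\gamma)$.

For $i<n$ we have $q(x_i)=0$, because
\[
R_{0,i+1}(\eta)R_{0i}(0)=\theta(\eta)P_{0i}R_{i,i+1}(\eta)
\]
and $R_{i,i+1}(\eta)$ commutes with the factors to its right and kills $\cA$. These $n-1$ zeros are distinct modulo $\Lambda$. If $q\ne0$, Lemma~\ref{lem.zeros} places the remaining zero at $x_n-n\gamma=x_n-\eta$.
\end{proof}

\section{The elliptic antisymmetrizer and the qKZ equation}\label{se.qkz}

From now on we assume $n\mid L+k$. In particular, $L$ and $n$ are coprime.

\subsection{The space $U$}
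Let $U$ be the space of entire functions $f:\CC\to V$ such that
\begin{equation}\label{eq.U}
f(z+1)=g^{-1}f(z),\qquad f(z+\tau)=e\big(-\tfrac Ln(z+\tfrac\tau2)\big)h^{-1}f(z).
\end{equation}
Define operators on $U$ by
\[
(Af)(z)=f(z+\tfrac nL),\qquad (Bf)(z)=e(z+\tfrac{n\tau}{2L})f(z+\tfrac{n\tau}L).
\]

\begin{lemma}\label{lem.U}
The space $U$ has dimension $L$, the operators $A$ and $B$ act irreducibly on it, $A^L=B^L=1$, and $\det A=\det B=(-1)^{L-1}$.
\end{lemma}

\begin{proof}
The first condition in \eqref{eq.U} says that $f=\sum_{\nu\in\frac1n\ZZ}c_\nu e(\nu z)$ with $c_\nu$ in the $e(\nu)$-eigenline of $g^{-1}$. The second says that
\[
c_{\nu+L/n}=e\big((\nu+\tfrac L{2n})\tau\big)hc_\nu .
\]
These are compatible because $g^{-1}h=e(\frac Ln)hg^{-1}$. The resulting series converge, so $\dim U=L$.

Direct substitution shows that $A$ and $B$ preserve $U$, that $A^L=B^L=1$, and that $AB=e(\frac nL)BA$. Since $e(\frac nL)$ is a primitive $L$th root of unity, each of $A$ and $B$ has all $L$th roots of unity as eigenvalues, and each permutes the eigenlines of the other transitively.
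\end{proof}

We regard a tensor $G\in U^{\otimes L}$ as a function $\CC^L\to V^{\otimes L}$. Put $\ell_j=j-\frac{L+1}2$ and $\delta=\kappa/L$. The functions
\begin{equation}\label{eq.FG}
F(x)=G(x_1+\ell_1\delta,\ldots,x_L+\ell_L\delta),\qquad G\in U^{\otimes L},
\end{equation}
are exactly the entire solutions of
\begin{equation}\label{eq.qp}
F(x+\ve_j)=g_j^{-1}F(x),\qquad
F(x+\tau\ve_j)=e\big(-\tfrac Ln(x_j+\tfrac\tau2)-\tfrac{\ell_j\kappa}n\big)h_j^{-1}F(x).
\end{equation}
An entire solution of \eqref{E} and \eqref{eq.qp} is admissible.

\subsection{The antisymmetrizer}
Define
\[
(s_i*F)(x):=\frac{\Rc_i(x_{i+1}-x_i)}{\theta(\eta-x_{i+1}+x_i)}\,F(s_ix).
\]
By (R1) and (R2), this extends to an action of the symmetric group on meromorphic functions. Its fixed points are the solutions of \eqref{E}.

The action preserves \eqref{eq.qp}. Indeed, by (R3), adding $\tau$ to $x_{i+1}$ multiplies the fraction by $e(-\gamma-\eta)=e(-\kappa/n)$, by $h_{i+1}^{-1}$ on the left, and by $h_i$ on the right. The factor $h_i$ cancels the factor $h_i^{-1}$ coming from $F(s_ix)$, and the scalar converts $\ell_i$ into $\ell_{i+1}$. The other shifts are checked in the same way.

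Choose a basis $\phi_1,\ldots,\phi_L$ of $U$ and put
\begin{equation}\label{eq.anti}
F_\eta:=\sum_{w}w*\Phi,\qquad
\Phi(x):=\prod_{i<j}\frac{\theta(\eta-x_i+x_j)}{\theta(x_j-x_i)}\;\bigotimes_{j=1}^L\phi_j\Big(x_j+\frac{(1-n)\eta}{L}\,\ell_j\Big),
\end{equation}
where $w$ runs over all permutations.

\begin{proposition}\label{prop.anti}
The function $F_\eta(x)$ is entire in $(x,\eta)$ and satisfies \eqref{E} and \eqref{eq.qp}. The corresponding tensor $G_\eta\in U^{\otimes L}$ specializes at $\eta=0$ to
\[
G_0=\sum_w\operatorname{sgn}(w)\,\phi_{w(1)}\otimes\cdots\otimes\phi_{w(L)}\ne0 .
\]
\end{proposition}

\begin{proof}
Adding $\tau$ to $x_j$ multiplies the scalar product in $\Phi$ by $e(-2\ell_j\eta)$. Since $2\eta+\frac{(1-n)\eta}n=\frac\kappa n$, the function $\Phi$ satisfies \eqref{eq.qp}. Hence so does $F_\eta$, which also satisfies \eqref{E} by construction.

Compute $w*\Phi$ from a reduced word. There is one denominator $\theta(\eta-x_j+x_i)$ for each pair $i<j$ whose order is reversed. For such a pair, $x_j$ precedes $x_i$ in the argument of $\Phi$, so the same factor occurs in the numerator of $\Phi$. Therefore $F_\eta\cdot\prod_{i<j}\theta(x_j-x_i)$ is entire in $(x,\eta)$.

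Suppose $\eta\notin\Lambda$. Near a generic point of the hyperplane $x_i=x_{i+1}$, write $F_\eta=Y/(x_i-x_{i+1})$ with $Y$ holomorphic. Since $\Rc(0)=\theta(\eta)I$, relation \eqref{E} gives $Y=-Y$ on the hyperplane, so there is no pole. By Lemma~\ref{lem.move} there is no pole along any hyperplane $x_i=x_j$, and by \eqref{eq.qp} there is none along its translates. So the entire function in the previous paragraph vanishes on all these hyperplanes when $\eta\notin\Lambda$, and hence for all $\eta$. This proves that $F_\eta$ is entire.

At $\eta=0$, the scalar product in $\Phi$ equals $1$, and $(s_i*F)(x)=-P_{i,i+1}F(s_ix)$ by (R4). This gives $G_0$.
\end{proof}

\subsection{Cyclic symmetry}

\begin{theorem}\label{thm.qkz}
For every $\eta\in\CC$ there is a non-zero entire function $F$ that satisfies \eqref{E}, \eqref{eq.qp}, and
\begin{gather}
F(x_2,\ldots,x_L,x_1-\kappa)=(-1)^{L-1}\,\Omega F(x-\delta\one),\label{eq.cyc}\\
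F(x+\tfrac nL\one)=e\big(|x|+\tfrac{n\tau}2\big)F(x+\tfrac{n\tau}L\one)=(-1)^{L-1}F(x).\label{eq.AB}
\end{gather}
For $\eta$ outside a discrete set, \eqref{E} and \eqref{eq.qp} determine the entire function $F$ up to a scalar.
\end{theorem}

For any constant $c$, the function $\Psi(x)=F\big(x+(c-\frac{|x|}L)\one\big)$ then satisfies \eqref{E} and
\[
\Psi(x_2,\ldots,x_L,x_1-\kappa)=(-1)^{L-1}\Omega\Psi(x).
\]
This is the usual form of the qKZ system.

\begin{proof}
For $d\le L$, let $S_d(\eta)\subseteq U^{\otimes d}$ consist of those $G$ for which $G(x_1+\delta,\ldots,x_d+d\delta)$ satisfies \eqref{E} in $d$ variables. Relation \eqref{E} is preserved by a common translation of the variables and by multiplication by a symmetric scalar function. So $S_d(\eta)$ is stable under $A^{\otimes d}$ and $B^{\otimes d}$, the space $S_L(\eta)$ corresponds to the solutions of \eqref{E} of the form \eqref{eq.FG}, and
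\begin{equation}\label{eq.incl}
S_L(\eta)\subseteq\big(U\otimes S_{L-1}(\eta)\big)\cap\big(S_{L-1}(\eta)\otimes U\big).
\end{equation}

The space $S_d(\eta)$ is cut out by linear equations that are holomorphic in $\eta$, and $S_d(0)=\bigwedge^dU$ by (R4). Hence $\dim S_d(\eta)\le\binom Ld$ outside a discrete set that does not contain $0$. This gives the uniqueness statement.

Let $\eta$ be near $0$. Then $S_L(\eta)=\CC G_\eta$, so $G_\eta$ is an eigenvector of $A^{\otimes L}$ and of $B^{\otimes L}$. The eigenvalues are $L$th roots of unity that depend continuously on $\eta$. They therefore equal their values at $\eta=0$, which are $\det A=\det B=(-1)^{L-1}$. This is \eqref{eq.AB}.

Let $\rho$ be the operator on $U^{\otimes L}$ that moves the first tensor factor to the last place. By \eqref{eq.incl}, both $G_\eta$ and $\rho G_\eta$ lie in $S_{L-1}(\eta)\otimes U$. They are eigenvectors of $A^{\otimes L}$ and $B^{\otimes L}$ with the same eigenvalues. Such eigenvectors are the same as homomorphisms into $S_{L-1}(\eta)$ from $U^*$, with the action of $A$ and $B$ twisted by these eigenvalues. This twisted module is irreducible of dimension $L$, and $\dim S_{L-1}(\eta)\le L$. By Schur's lemma, $\rho G_\eta$ is a multiple of $G_\eta$. The multiplier is an $L$th root of unity, so by continuity it is $(-1)^{L-1}$. In terms of functions,
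\[
G_\eta(y_2,\ldots,y_L,y_1)=(-1)^{L-1}\Omega\,G_\eta(y_1,\ldots,y_L).
\]
Taking $y_j=x_j+(\ell_j-1)\delta$ and using $L\delta=\kappa$ gives \eqref{eq.cyc}.

All these identities are analytic in $\eta$, so $F_\eta$ satisfies them for every $\eta$. Given $\eta_0$, divide $G_\eta$ by the largest power of $\eta-\eta_0$ that divides it, and set $\eta=\eta_0$. The result is non-zero and satisfies the same identities.
\end{proof}

\subsubsection{Remarks}
The kernel in \eqref{eq.anti} is the elliptic Hall--Littlewood kernel. It appears in the shuffle product of Feigin and Odesskii \cite{Ode02} and in the residue construction of Hecke algebras \cite{GKV97}. The spaces $S_d(\eta)$ play the role of the images of the operators $F_d(\tau)$ in \cite[\S7]{CKS20}. The proof of \eqref{eq.cyc} adapts the argument that the top-degree tensor of a regular algebra is cyclic up to a twist \cite{DV07}; here Schur's lemma makes the twist a scalar.

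\section{An eigenvalue of the transfer matrix}\label{se.eigen}

\begin{theorem}\label{thm.eigen}
Let $m$ be prime to $n+1$ and let $\eta=\frac{nm}{n+1}$. The function $F$ in Theorem~\ref{thm.qkz} satisfies
\[
T(u;x)F(x)=t(u;x)F(x),\qquad t(u;x):=(-1)^{m+1}\prod_{j=1}^L\theta\Big(u-x_j+\frac m{n+1}\Big).
\]
\end{theorem}

\begin{proof}
Here $\gamma=\frac m{n+1}$, $\kappa=nm$, and $\eta=m-\gamma$ has order $n+1$ in $E$.

\emph{Step 1: the points $u=x_i$.}
By \eqref{eq.qp}, $F$ has period $\kappa$ in each variable. By \eqref{eq.AB}, $F(x-\delta\one)=(-1)^{(L-1)m}F(x)$. So \eqref{eq.cyc} becomes
\[
F(x_2,\ldots,x_L,x_1)=(-1)^{(L-1)(m+1)}\Omega F(x).
\]
Since $R(0)=\theta(\eta)P$, we have
\[
T(x_1;x)=\theta(\eta)\,\Omega^{-1}\Rc_{L-1}(x_1-x_L)\cdots\Rc_1(x_1-x_2).
\]
Applying \eqref{E} repeatedly gives
\[
T(x_1;x)F(x)=\prod_{j=1}^L\theta(\eta-x_1+x_j)\;\Omega^{-1}F(x_2,\ldots,x_L,x_1).
\]
Now $\theta(\eta-y)=(-1)^{m+1}\theta(y+\gamma)$, so the right-hand side is $t(x_1;x)F(x)$. By Lemma~\ref{lem.move} and continuity, the function
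\[
Y(u;x):=\big(T(u;x)-t(u;x)\big)F(x)
\]
vanishes at $u=x_i$ for every $i$.

\emph{Step 2: the case $n+1\nmid L$.}
As functions of $u$, the entries of $Y$ have the same multipliers as $p(u;x)$. A non-zero entry would have $L$ zeros modulo $\Lambda$, with sum $|x|-L\gamma$. For generic $x$ we have found $L$ distinct zeros, with sum $|x|$. Since $L\gamma\notin\Lambda$, it follows that $Y=0$.

\emph{Step 3: the case $n+1\mid L$.}
Now $\varphi(u;x):=\prod_j\theta(u-x_j)$ has the same multipliers in $u$ as $Y$, and it divides $Y$. So $Y=\varphi(u;x)\,\Xi(x)$ for an entire function $\Xi$. This function satisfies \eqref{E}. It also satisfies \eqref{eq.qp}, except that each shift by $\tau$ produces the extra constant $e(\gamma)$. Hence $\Xi$ is admissible.

We have $L>n$. Take a generic $x\in\Sigma_n$ and put $u=x_n-\eta=x_1-n\eta$. Then $T(u;x)F(x)=0$ by Lemma~\ref{lem.qdet}. Also $t(u;x)=0$, because $u-x_1+\gamma=(1-n^2)\gamma$ is an integer. But $\varphi(u;x)\ne0$, because $\eta,\ldots,n\eta\notin\Lambda$. So $\Xi$ vanishes on $\Sigma_n$, and $\Xi=0$ by Proposition~\ref{prop.count}.
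\end{proof}

\section{The eight-vertex model at the combinatorial point}\label{se.ZJ}

For the rest of the paper $n=2$, $\eta=\frac23$, and $L=2N+1$. Thus $\kappa=2$ and $t(u;x)=\prod_j\theta(u-x_j+\frac13)$. The operators $\bg$ and $\bh$ anticommute. The operators $\hat g_j:=\prod_{i\ne j}g_i$ and $\hat h_j:=\prod_{i\ne j}h_i$ commute with both of them.

Let $\cS_L$ be the space of entire solutions $\Psi$ of \eqref{E} that are invariant under translation by $\CC\one$ and satisfy
\begin{equation}\label{eq.Psi}
\Psi(x+\ve_j)=\hat g_j\Psi(x),\qquad
\Psi(x+\tau\ve_j)=e\big(-\tfrac12(Lx_j-|x|+N\tau)\big)\hat h_j\Psi(x).
\end{equation}
This space is stable under $\bg$ and $\bh$. Its elements are admissible and satisfy the identities in Theorem~\ref{thm.ZJ}(2). For $L=1$ it is the space $V$ of constants.

\subsection{Removing the center of mass}

\begin{proposition}\label{prop.com}
The space $\cS_L$ contains a two-dimensional subspace whose elements satisfy $T(u;x)\Psi(x)=t(u;x)\Psi(x)$.
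\end{proposition}

\begin{proof}
Let $F$ be as in Theorem~\ref{thm.qkz}. The operators
\[
(\mathsf B_cF)(x):=e\big(\tfrac12cL|x|+\tfrac14c^2L^2\tau\big)F(x+c\tau\one)
\]
form a one-parameter group. By \eqref{eq.qp}, $F(x+\one)=\bg F(x)$ and $\mathsf B_1F=\bh F$. By \eqref{eq.AB}, $F(x+\frac2L\one)=F(x)$ and $\mathsf B_{2/L}F=F$. Since $\frac1L=1-N\cdot\frac2L$, it follows that
\[
F(x+\tfrac1L\one)=\bg F(x),\qquad F(x+\tfrac\tau L\one)=e\big(-\tfrac12|x|-\tfrac\tau4\big)\bh F(x).
\]
Expand $F$ in a Fourier series in $|x|$, keeping the differences $x_i-x_j$ fixed. As in Lemma~\ref{lem.U}, we obtain
\begin{equation}\label{eq.com}
F(x)=\chi_0(|x|)\,\Psi_+(x)+\chi_1(|x|)\,\bh\Psi_+(x),\qquad
\chi_i(c):=\sum_{\nu\in\frac i2+\ZZ}e(\nu c+\nu^2\tau).
\end{equation}
Here $\Psi_+$ is non-zero, entire, invariant under $\CC\one$, and fixed by $\bg$.

The two terms in \eqref{eq.com} lie in different eigenspaces of $\bg$. So $\Psi_+$ inherits \eqref{E} and the eigenvalue equation from $F$. We have
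\[
\chi_0(c+1)=\chi_0(c),\qquad \chi_0(c+\tau)=e\big(-\tfrac c2-\tfrac\tau4\big)\chi_1(c).
\]
Also, $g_j$ preserves the eigenspaces of $\bg$, the operator $h_j$ exchanges them, and $\ell_j\kappa/2$ is an integer. Projecting \eqref{eq.qp} to the subspace fixed by $\bg$ therefore gives \eqref{eq.Psi} for $\Psi_+$. The required subspace is spanned by $\Psi_+$ and $\bh\Psi_+$.
\end{proof}

\subsection{The recurrence}
Let $s=v_0\otimes v_1-v_1\otimes v_0$. It spans the image of $\Rc(-\eta)$, so $\cA=\CC s$ by (R2) and (R5). We write points of $\Sigma_2$ as $(y+\frac13,y-\frac13,x')$, where $x'=(x_3,\ldots,x_L)$. The following recurrence was derived in \cite{ZJ13} from the conjecture.

\begin{proposition}\label{prop.rec}
For $L\ge3$ there is an isomorphism $\cS_L\to\cS_{L-2}$, $\Psi\mapsto\Psi'$, such that
\begin{equation}\label{eq.rec}
\Psi(y+\tfrac13,y-\tfrac13,x')=\prod_{j\ge3}\theta(x_j-y)\;s\otimes\Psi'(x').
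\end{equation}
In particular, $\dim\cS_L=2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.qdet}(1), the left-hand side equals $s\otimes Y(y,x')$, where $Y$ satisfies \eqref{E} in $x'$. If $x_3=y-1$, then $x_2-x_3=\eta$, so the first three factors lie in $(s\otimes V)\cap(V\otimes s)=0$. By Lemma~\ref{lem.move} and \eqref{eq.Psi}, $Y$ vanishes whenever some $x_j$, $j\geq3$, lies in $y+\Lambda$. Hence $Y=\prod_{j\ge3}\theta(x_j-y)\,\Psi'(y,x')$ with $\Psi'$ entire.

Both $g\otimes g$ and $h\otimes h$ act on $s$ as $-1$. So \eqref{eq.Psi} shows that adding $1$ or $\tau$ to $y$ multiplies $Y$ by
\[
-1\qquad\text{or}\qquad-e\big(|x'|-(L-2)(y+\tfrac\tau2)\big).
\]
These are also the multipliers of $\prod_{j\ge3}\theta(x_j-y)$. So $\Psi'$ is independent of $y$.

For $j\ge3$, dividing the multipliers in \eqref{eq.Psi} by those of $\theta(x_j-y)$ gives \eqref{eq.Psi} for $L-2$; the sign from $\theta$ cancels the sign from $s$. Translation invariance and \eqref{E} are clear. Thus $\Psi'\in\cS_{L-2}$.

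The map is injective by Proposition~\ref{prop.count}. Since $\dim\cS_1=2$, and $\dim\cS_L\ge2$ by Proposition~\ref{prop.com}, it is an isomorphism.
\end{proof}

Define $\Psi_1:=v_0+v_1$, and define $\Psi_L\in\cS_L$ by $\Psi_L'=\Psi_{L-2}$. Since $(\bh\Psi)'=-\bh\Psi'$, we have $\bh\Psi_L=(-1)^N\Psi_L$. Together with Proposition~\ref{prop.com}, this proves parts (1) and (2) of Theorem~\ref{thm.ZJ}.

\subsection{Common factors and multiplicity}

\begin{proof}[Proof of Theorem~\ref{thm.ZJ}(3)]
We may assume $L\ge3$. By part (2), a non-zero entry of $\Psi_L$ has order $4N$ for $2\Lambda$ as a function of $x_1$. The zero set of $\Psi_L$ is $\Lambda^L$-periodic, so it meets a generic line parallel to $\ve_1$ in at most $N$ points modulo $\Lambda$.

Let $\cY$ be the union of the codimension-one components of the zero set, and suppose it is non-empty. It contains no hyperplane $x_i-x_j=\pm\eta+\lambda$ with $i<j$ and $\lambda\in\Lambda$. Otherwise we could move the other coordinates past $x_i$ and $x_j$ by Lemma~\ref{lem.move}, and $\cY$ would contain such a hyperplane for each pair $(1,b)$, $b\ge2$. That would give $2N$ points on a generic line.

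By Lemma~\ref{lem.move} again, $\cY$ is therefore stable under all permutations. It descends to a divisor in $E^L$. By symmetry, this divisor meets a generic fiber of the projection to $(x_2,\ldots,x_L)$, say in $d$ points, where $1\le d\le N$.

The sum of these $d$ points is a symmetric rational map $E^{L-1}\to E$. A rational map between abelian varieties is a homomorphism followed by a translation. So the sum has the form $\mu(x_2+\cdots+x_L)+\text{const}$ with $\mu\Lambda\subseteq\Lambda$. Invariance of $\cY$ under $\CC\one$ gives $d=2N\mu$. Thus $0<\mu\le\frac12$, which contradicts $\mu\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ZJ}(4)]
The two vectors are eigenvectors. They are independent wherever $\Psi_L\ne0$, because $\bh$ acts on them with opposite signs. The dimension of the joint generalized eigenspace is upper semicontinuous. So it suffices to find one $x$ at which that dimension is at most $2$. This is clear for $L=1$, and we use induction.

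Take a generic $x\in\Sigma_2$. The subspace $H:=s\otimes V^{\otimes(L-2)}$ is invariant by Lemma~\ref{lem.qdet}(2). Since
\[
R_{02}(0)R_{01}(-\eta)=\theta(\eta)^2(P_{12}-I)P_{02},
\]
the image of $T(x_2;x)$ lies in $H$. But
\[
t(x_2;x)=\theta(-\tfrac13)\theta(\tfrac13)\prod_{j\ge3}\theta(x_2-x_j+\tfrac13)\ne0 .
\]
So the generalized eigenspace lies in $H$. On $H$, the operator $T(u;x)$ acts as $q(u)T(u;x')$. Applying this to \eqref{eq.rec} shows that $t(u;x)=q(u)t(u;x')$. The generalized eigenspace is therefore that for $L-2$ sites, tensored with $s$, and it has dimension $2$.
\end{proof}

\begin{corollary}
If the joint eigenspace of $T(\,\cdot\,;x^0)$ with eigenvalue $t(\,\cdot\,;x^0)$ has dimension $2$, then $\Psi_L(x^0)\ne0$. In particular, $\Psi_L(0)\ne0$ when $\tau$ is purely imaginary.
\end{corollary}

\begin{proof}
Intersect the eigenspace with the $(-1)^N$-eigenspace of $\bh$. This intersection has dimension $1$ at $x^0$, and at least $1$ everywhere by semicontinuity. So near $x^0$ it is a line bundle, of which $\Psi_L$ is a section. If this section vanished at $x^0$ it would vanish on a divisor, contrary to Theorem~\ref{thm.ZJ}(3).

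Hagendorf and Li\'enardy \cite{HL18} proved that, for odd $L$ and non-zero real weights at the supersymmetric point, $(a+b)^L$ is a doubly degenerate eigenvalue of the homogeneous transfer matrix. For imaginary $\tau$ and generic real $u$, the weights in \eqref{eq.baxter} are real and non-zero. This gives the last statement.
\end{proof}

Thus, for imaginary $\tau$, $\Psi_L(0)$ is the XYZ ground state studied in \cite{RS10,MB10,HL18}.

\section{The norm of the eigenvector}\label{se.norm}

\subsection{Properties of $Z_L$}

\begin{lemma}\label{lem.Z}
The function $Z_L$ is symmetric and has period $1$ in each variable. Moreover $Z_1=2$,
\begin{gather*}
Z_L(x+\tau\ve_j)=e(|x|-Lx_j-N\tau)Z_L(x),\\
Z_L(y+\tfrac13,y-\tfrac13,x')=\prod_{j\ge3}\theta(x_j-y)^2\;Z_{L-2}(x').
\end{gather*}
\end{lemma}

\begin{proof}
Symmetry follows from \eqref{E}, (R2), and the fact that $\Rc$ is a symmetric matrix. The function $\Psi_L(-x)$ also satisfies \eqref{eq.Psi}, which gives the multipliers.

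Let $x=(y+\frac13,y-\frac13,x')$. Apply \eqref{E} at $-x$, and use $\Rc(-\eta)=\theta(\eta)(I-P)$ and $\theta(2\eta)=-\theta(\eta)$. Together with \eqref{eq.rec}, this gives
\[
(I-P_{12})\Psi_L(-x)=-\Psi_L(-y+\tfrac13,-y-\tfrac13,-x')=\prod_{j\ge3}\theta(x_j-y)\;s\otimes\Psi_{L-2}(-x').
\]
Pair this with \eqref{eq.rec}, using $(I-P)s=2s$ and $\langle s,s\rangle=2$.
\end{proof}

\subsection{The determinant}
The functions $f_r$ in \eqref{eq.fr}, for $0\le r<3L$, form a basis for the space \eqref{eq.U} with $3L$ in place of $L$. They satisfy $f_r(z+\eta)=e(\frac{2r}3)f_r(z)$. So those with $3\nmid r$ form a basis for the subspace $W_L$ defined by
\begin{equation}\label{eq.three}
f(z)+f(z+\eta)+f(z+2\eta)=0 .
\end{equation}
We will also use
\[
\Theta(z+\tfrac13)=-\Theta(z),\qquad \Theta(z+\tau)=-e(-3z-\tfrac{3\tau}2)\Theta(z).
\]

\begin{lemma}\label{lem.D}
If $L\ge3$, there is a nowhere vanishing entire function $C(y)$ such that
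\[
D_L(y+\tfrac13,y-\tfrac13,x')=C(y)\prod_{j\ge3}\Theta(x_j-y)^2\;D_{L-2}\big(x'+\tfrac{2y}{L-2}\one\big),
\]
provided $D_{L-2}$ is not identically zero.
\end{lemma}

\begin{proof}
Consider the map $W_L\to V\oplus V$ that evaluates at $y\pm\frac13$. By \eqref{eq.three}, a function in its kernel also vanishes at $y-1$, so it is divisible by $\Theta(z-y)$. The matrix $J=gh$ anticommutes with both $g$ and $h$. Comparing multipliers shows that the kernel consists exactly of the functions
\[
\Theta(z-y)\,Jf\big(z+\tfrac{2y}{L-2}\big),\qquad f\in W_{L-2}.
\]
It has dimension $2L-4$, so the evaluation map is surjective.

Locally in $y$, extend the basis of the kernel obtained from the basis of $W_{L-2}$ to a basis of $W_L$ that is holomorphic in $y$. In this basis the matrix defining $D_L$ is block triangular. One diagonal block is an invertible $4\times4$ matrix depending only on $y$. The other has determinant $\prod_{j\ge3}\Theta(x_j-y)^2D_{L-2}(x'+\frac{2y}{L-2}\one)$. This proves the formula locally in $y$, and the local functions $C(y)$ agree because $D_{L-2}\ne0$.
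\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.norm}]
Put $\Delta(x)=\prod_{i<j}\theta(x_i-x_j)$ and $\widetilde D_L(x)=\Theta(|x|)\Delta(x)^2Z_L(x)$. By Lemma~\ref{lem.Z} and \eqref{eq.U}, both $D_L$ and $\widetilde D_L$ are multiplied by
\[
-1\qquad\text{and}\qquad-e\big(-3L(x_j+\tfrac\tau2)\big)
\]
when $1$ and $\tau$, respectively, are added to $x_j$. Both are symmetric and divisible by $\Delta^2$; for $D_L$, this is because each variable occupies two columns. We show by induction that $D_L=C_L\widetilde D_L$ with $C_L\ne0$.

Let $L=1$. Then $D_1(z+\eta)=D_1(z)$, so $D_1/\Theta$ is elliptic for $\frac13\ZZ+\tau\ZZ$. It has at most one simple pole modulo this lattice, so it is constant. The coefficient of $e(\frac{3z}2)$ in $D_1$ is
\[
e\big(\tfrac{3\tau}8\big)\sum_{j\in\ZZ}(-1)^je\big(\tfrac{(6j+1)^2\tau}{24}\big).
\]
The sum is Dedekind's eta function, by Euler's pentagonal number theorem. It does not vanish, so $C_1\ne0$.

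Let $L\ge3$. By Lemma~\ref{lem.Z}, on $\Sigma_2$ we have
\[
\widetilde D_L(y+\tfrac13,y-\tfrac13,x')=\theta(\tfrac23)^2\prod_{j\ge3}\Theta(x_j-y)^2\;\widetilde D_{L-2}\big(x'+\tfrac{2y}{L-2}\one\big),
\]
and this is not identically zero. By Lemma~\ref{lem.D} and the induction hypothesis, the restriction of $D_L/\widetilde D_L$ to $\Sigma_2$ is a nowhere vanishing entire function of $y$ alone. It is elliptic, because $D_L$ and $\widetilde D_L$ have the same multipliers. So it is a constant $C_L\ne0$.

The entire function $(D_L-C_L\widetilde D_L)/\Delta^2$ is symmetric and vanishes on $\Sigma_2$. It therefore vanishes whenever $x_i-x_j\in\pm\eta+\Lambda$ for some $i\ne j$. Restrict it to a generic line $x+v(\ve_1-\ve_2)$. Modulo $\Lambda$, the pair $(1,2)$ gives $8$ zeros and the other pairs give $4(L-2)$, for a total of $4L$. A non-zero function with these multipliers has order $6L-4L=2L$. Hence $D_L=C_L\widetilde D_L$.
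\end{proof}

\subsubsection{Remarks}
Characterizing a determinant by a three-term relation like \eqref{eq.three} is Stroganov's idea \cite{Str06}, used there for the six-vertex model. Letting all the $x_j$ tend to a generic common value in Theorem~\ref{thm.norm} expresses the norm of the homogeneous ground state through a block Wronskian of the $f_r$.

We have not determined the multiplicity of the eigenvalue in Theorem~\ref{thm.eigen} for $n\ge3$. Nor do we address the conjectures in \cite{RS10} on positivity of coefficients in the homogeneous eigenvector.

\end{document}
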